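\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\nabla}
\newcommand{\gw}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\IP}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A gap theorem for connections and maps]{A conformally invariant gap theorem for connections and maps in higher dimensions}
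\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\geq 18$ the tangent bundle has the least $L^{n/2}$ curvature among all nontrivial bundles over $\Sp^n$. For every $n\geq3$ we find the sharp lower bound for the $n$-energy of an essential map into a manifold of curvature at most one. Both results come from a weighted Yamabe-type inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a vector bundle over the unit sphere $\Sp^n$, $n\geq3$, with compact structure group $G\subset \mathrm{O}(r)$. The conformally invariant energy of a $G$-connection $\N$ on $E$ is
\begin{align} \label{energy}
\int_{\Sp^n} |F_{\N}|^{n/2}\, d\mu .
\end{align}
Throughout, $d\mu$ is the Riemannian measure normalized to have total mass one. We use the norm of Bourguignon--Lawson \cite{BL}, in which the Levi-Civita connection of $\Sp^n$ has $|F|^2=\binom n2$.

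Several classical results say that a connection of small curvature is trivial. Bourguignon--Lawson (\cite{BL} Theorem C) showed that for $n\geq5$ a Yang--Mills connection with $|F_\N|^2\leq\frac12\binom n2$ is flat. Gerhardt \cite{Gerhardt} and Feehan \cite{Feehan} replaced the pointwise hypothesis by smallness of (\ref{energy}), on more general manifolds. Uhlenbeck's gauge fixing theorem \cite{Uhl} implies that $E$ is trivial as soon as it carries any connection for which (\ref{energy}) is small (cf.\ \cite{Isobe}). In dimension four the sharp energy gap was found by Gursky--Kelleher--Streets \cite{GKS}, and extended to complete manifolds by Vieira \cite{Vieira}. To our knowledge, the best constants in the three classical statements have not been determined for any $n\geq5$. In this paper we determine all three for $n\geq18$.

We call $\N$ \emph{critical} if it is $C^1$, and if on the set where $F_\N\neq0$ it is smooth and solves the Euler--Lagrange equation $d_\N^*(|F_\N|^{n/2-2}F_\N)=0$ of (\ref{energy}). The \emph{standard connection} is the sum of the Levi-Civita connection on $T\Sp^n$ and a trivial connection.

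\begin{thm} \label{Thm1}
Let $\N$ be a critical connection on $E\to\Sp^n$, $n\geq3$. Then either
\begin{enumerate}
\item $F_\N\equiv0$; or
\item one has
\begin{align} \label{gap1}
\int_{\Sp^n}|F_\N|^{n/2}\,d\mu\geq\Lambda_n^{n/2},
\end{align}
where the constant $\Lambda_n$ of Definition \ref{d:gamma} satisfies
\begin{align*}
\Lambda_n^2=\binom n2\quad\text{for } n\geq18,\qquad \Lambda_n^2\geq\tfrac{153}{256}(n-2)^2\quad\text{for } n\leq 18 .
\end{align*}
\end{enumerate}
For $n\geq18$, equality holds in (\ref{gap1}) if and only if $\N$ is isomorphic, as a metric connection, to the pullback of the standard connection by a M\"obius transformation.
\end{thm}

The same proof applies to the $n$-energy of maps, and there it is sharp in every dimension. By an \emph{$n$-harmonic map} we mean a $C^1$ weak solution of $d^*(|du|^{n-2}du)=0$. Such a map is smooth where $du\neq0$.

\begin{thm} \label{Thm2}
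Let $(X^n,g)$, $n\geq3$, be closed and connected with $\Ric\geq(n-1)g$. Let $Z$ be a Riemannian manifold of sectional curvature at most $1$, and suppose $m=\min\{n,\dim Z\}\geq2$. If $u:X\to Z$ is $n$-harmonic, then either
\begin{enumerate}
\item $u$ is constant; or
\item one has
\begin{align} \label{gap2}
\int_X|du|^n\,d\mu\geq\Big(\frac{m(n-1)}{m-1}\Big)^{n/2}\geq n^{n/2}.
\end{align}
\end{enumerate}
When $X=\Sp^n$, the energy equals $n^{n/2}$ if and only if $u$ is a M\"obius transformation followed by a totally geodesic isometric immersion.
\end{thm}

The method is that of \cite{GKS}. There, an improved Kato inequality turns the Bochner formula into the statement that a modified scalar curvature cannot be positive, and the Yamabe inequality then bounds the energy from below. In higher dimensions an obstruction appears. Take the conformal metric $\hat g=f^2g$ in which $F_\N$, or $du$, has constant norm. Its Bochner formula involves the trace-free Ricci tensor of $\hat g$, which no Yamabe-type inequality controls. Our main observation is that this term drops out when the formula is integrated against the weight $f$. On the sphere what remains is, in a suitable normalization,
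\begin{align} \label{modified}
\int_{\Sp^n} f\,\big(R_{\hat g}-n(n-1)\big)\,dV_{\hat g}\leq0 .
\end{align}
This weight is exactly the one for which a sharp inequality with M\"obius extremals is available. It is a Gagliardo--Nirenberg inequality of Del Pino--Dolbeault \cite{DD}, whose role as a weighted Yamabe inequality was developed by Case \cite{Case}. We carry out the computation in the metric $g$, in \S\ref{ss:Kato} and \S\ref{ss:main}. To identify $\Lambda_n$ we also need a sharp cubic inequality for Lie algebra valued two-forms, which is proved in \S\ref{ss:matrix}.

We do not claim that (\ref{gap1}) is sharp for $5\leq n\leq17$. We expect the formula $\Lambda_n^2=\binom n2$ to hold for all $n\geq9$. It fails for $5\leq n\leq8$ (see \S\ref{ss:examples}), so these four dimensions require a further idea.

Our principal application removes the Euler--Lagrange equation from the hypotheses. For maps, White \cite{White} showed that the infimum of the $n$-energy over an essential homotopy class is positive. Sharp results were known under pointwise bounds on $du$, see Sealey \cite{Sealey} for harmonic maps and Lee--Wan \cite{LW} for contracting maps. Note that the corollary makes no assumption on degrees or characteristic numbers, so it covers torsion and unstable classes.

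\begin{cor} \label{cor1}\mbox{}
\begin{enumerate}
\item Every smooth connection on a nontrivial $G$-bundle over $\Sp^n$, $n\geq4$, satisfies (\ref{gap1}). In particular, for $n\geq18$,
\begin{align*}
\int_{\Sp^n}|F_\N|^{n/2}\,d\mu\geq\binom n2^{n/4},
\end{align*}
with equality only for M\"obius pullbacks of the standard connection.
\item Let $X$ and $Z$ be as in Theorem \ref{Thm2}, with $Z$ closed. Every smooth map $u:X\to Z$ which is not null-homotopic satisfies (\ref{gap2}).
\end{enumerate}
\end{cor}

A second application is to ordinary Yang--Mills connections. It shows that for $n\geq18$ the optimal constant in the theorem of Bourguignon--Lawson is twice the one they found, and that it remains valid in the integral sense.

\begin{cor} \label{cor2}
Let $\N$ be a nonflat Yang--Mills connection over $\Sp^n$, $n\geq18$. Then
\begin{align*}
\sup|F_\N|^2\geq\Big(\int_{\Sp^n}|F_\N|^{n/2}\,d\mu\Big)^{4/n}\geq\binom n2 .
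\end{align*}
The second inequality is an equality only for the standard connection.
\end{cor}

\section{Preliminary inequalities}

This section contains the three estimates on which the proofs rest: a matrix inequality in \S\ref{ss:matrix}, a Kato inequality in \S\ref{ss:Kato}, and a weighted Yamabe inequality in \S\ref{ss:Yamabe}. We begin with conventions and the Bochner formula.

For a bundle valued $k$-form we put $|\gw|^2=\sum_{i_1<\dots<i_k}|\gw_{i_1\dots i_k}|^2$, and on $\mathfrak{so}(r)$ we use $\IP{A,B}=-\frac12\tr AB$. In orthonormal bases $\{e_i\}$ of $\R^n$ and $\{\epsilon_a\}$ of $\R^r$, an element $F\in\Lambda^2\R^n\otimes\mathfrak{so}(r)$ has components $F_{ijab}=\IP{F_{ij}\epsilon_b,\epsilon_a}$. These are skew in $ij$ and in $ab$. Hence
\begin{align*}
\bF(e_i\otimes\epsilon_a)=\sum_{j,b}F_{ijab}\,e_j\otimes\epsilon_b
\end{align*}
defines a symmetric endomorphism $\bF$ of $\R^n\otimes\R^r$, and $\tr\bF^2=4|F|^2$.

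\begin{defn} \label{d:gamma}
With the supremum taken over all $r$ and all $F\neq0$, let
\begin{align*}
\gamma_n:=\sup\frac{\tr\bF^3}{(\tr\bF^2)^{3/2}},\qquad \Lambda_n:=\frac{n-2}{4\gamma_n}.
\end{align*}
\end{defn}

We treat connections and maps together, using the following notation.
\begin{itemize}
\item For a connection, $k=2$, $X=\Sp^n$, $\gw=F_\N$ and $\Lambda=\Lambda_n$.
\item For a map as in Theorem \ref{Thm2}, $k=1$, $\gw=du$ and $\Lambda^2=m(n-1)/(m-1)$.
\end{itemize}
In both cases $\gw$ is a closed $k$-form with values in a Euclidean bundle with a metric connection, and the conformally invariant exponent is $p_0=n/k$. We write $d$ for the covariant exterior derivative, and define $\cR$ by $dd^*+d^*d=\N^*\N+\cR$.

\begin{lemma} \label{l:Bochner}
In both cases,
\begin{align} \label{Rbound}
\IP{\cR\gw,\gw}\geq k(n-k)\,|\gw|^2\Big(1-\big(|\gw|/\Lambda\big)^{2/k}\Big).
\end{align}
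\end{lemma}

\begin{proof}
For $k=2$, the Bochner formula on $\Sp^n$ (\cite{BL} Theorem 3.10) reads
\begin{align*}
\IP{\cR F,F}=2(n-2)|F|^2+\sum_{i,j,l}\IP{[F_{ij},F_{il}],F_{jl}}=2(n-2)|F|^2-\tr\bF^3,
\end{align*}
and $\tr\bF^3\leq8\gamma_n|F|^3$ by definition. For $k=1$, let $\nu_i$ be the singular values of $du$. At most $m$ of them are nonzero, so the formula of Eells--Sampson \cite{ES} gives
\begin{align*}
\IP{\cR\,du,du}\geq(n-1)|du|^2-\sum_{i\neq j}\nu_i^2\nu_j^2\geq(n-1)|du|^2-\tfrac{m-1}{m}|du|^4. \tag*{\qedhere}
\end{align*}
\end{proof}

\subsection{A sharp matrix inequality} \label{ss:matrix}

The curvature of the standard connection is
\begin{align} \label{standard}
F_{ijab}=\delta_{ia}\delta_{jb}-\delta_{ib}\delta_{ja}.
\end{align}
Here $\bF$ has the simple eigenvalue $n-1$, with eigenvector $\sum e_i\otimes\epsilon_i$. On $\R^n\otimes\R^n$ it equals $-1$ on trace-free symmetric tensors and $+1$ on skew tensors. Thus $\tr\bF^2=2n(n-1)$ and $\tr\bF^3=n(n-1)(n-2)$, so that
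\begin{align*}
\gamma_n\geq\ell_n:=\frac{n-2}{2\sqrt{2n(n-1)}}.
\end{align*}
The estimate used by Bourguignon--Lawson amounts to $\gamma_n\leq\sqrt2\,\ell_n$. We remove the factor $\sqrt2$.

\begin{prop} \label{p:matrix}
For $n\geq18$ one has $\gamma_n=\ell_n$. The supremum is attained only by positive multiples of tensors which take the form (\ref{standard}) in suitable orthonormal bases.
\end{prop}

\begin{proof}
Fix $r\geq n$, which is no loss of generality. Let $F$ maximize $c=\tr\bF^3$ subject to $\tr\bF^2=1$. Then
\begin{align*}
c\geq\ell_n\geq\ell_{18}=4/\sqrt{153}>c_0:=0.3233 .
\end{align*}
Let $\gl\geq c$ be the largest eigenvalue of $\bF$, with unit eigenvector $\psi$. By the singular value decomposition we may assume $\psi=\sum s_i\,e_i\otimes\epsilon_i$ with $s_1\geq\dots\geq s_n\geq0$. We extend $s_i$ and $F$ by zero to indices larger than $n$, and put $x_i=s_i^2$. We will derive two inequalities relating $c$ and $\gl$, and then compare them.

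\emph{Step 1: the diagonal components.} Let $t_{il}=F_{ilil}$. The eigenvalue equation gives $\gl s_i=\sum_{l\neq i}t_{il}s_l$. Therefore $x_i<1$, and by Cauchy--Schwarz
\begin{align} \label{rows}
\sum_lt_{il}^2\geq\frac{\gl^2x_i}{1-x_i}.
\end{align}
Define
\begin{align*}
\sigma=\sum_i\frac{x_i^2}{1-x_i},\qquad \theta=\tfrac14(x_1+x_2+x_3+x_4)\in(0,\tfrac14].
\end{align*}
Summing (\ref{rows}) with weights $2$ and $x_i$ gives
\begin{align} \label{PD}
P:=2\sum_{i,l}t_{il}^2\geq2\gl^2(1+\sigma),\qquad D:=\sum_{i,l}x_it_{il}^2\geq\gl^2\sigma .
\end{align}
Note that $P\leq1$, since $P$ is the contribution to $\tr\bF^2=\sum F_{iljb}^2$ of the components with $\{i,l\}=\{j,b\}$. By Jensen's inequality,
\begin{align} \label{sigma}
\sigma\geq\frac1{n-1},\qquad \sigma\geq\sigma_0(\theta):=\frac{4\theta^2}{1-\theta},
\end{align}
and the first of these is an equality only if $x_1=\dots=x_n$.

\emph{Step 2: the first variation.} By maximality, $\tr(\bF^2\mathbf H)=c\tr(\bF\mathbf H)$ for every $H\in\Lambda^2\R^n\otimes\mathfrak{so}(r)$. Taking $H_{ijab}=s_is_j(\delta_{ia}\delta_{jb}-\delta_{ib}\delta_{ja})$ we obtain
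\begin{align*}
2c\gl=\gl^2-\sum_{i,j,l,b}s_is_jF_{iljb}F_{jlib}.
\end{align*}
The terms with $i=j$ add up to at least $D$. A term with $i\neq j$ vanishes unless $l,b\notin\{i,j\}$. Using $2|F_{iljb}F_{jlib}|\leq F_{iljb}^2+F_{jlib}^2$ we conclude that
\begin{align} \label{EL}
2c\gl\leq\gl^2-D+q,\qquad q:=\sum_{i\neq j}\ \sum_{l,b\notin\{i,j\}}s_is_jF_{iljb}^2 .
\end{align}
Average the coefficients in $q$ over the exchanges $i\leftrightarrow l$ and $j\leftrightarrow b$, which preserve $F_{iljb}^2$. A component with four distinct indices receives the coefficient
\begin{align*}
\tfrac14(s_i+s_l)(s_j+s_b)\leq\tfrac14(x_i+x_l+x_j+x_b)\leq\theta .
\end{align*}
A component of the form $F_{iljl}$ with $i\neq j$ receives $\frac14s_is_j\leq\theta$. The components counted in $P$ do not occur. Hence $q\leq\theta(1-P)$, and (\ref{PD}) and (\ref{EL}) give
\begin{align} \label{first}
2c\leq \Psi(\gl),\qquad \Psi(y):=\frac\theta y+\big(1-\sigma-2\theta(1+\sigma)\big)y .
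\end{align}

\emph{Step 3: positivity of $\gl-\bF$.} Let $\mathbf A(e_i\otimes\epsilon_j)=s_is_j\,e_i\otimes\epsilon_j$. Then $\tr\mathbf A^2=1$. Since the diagonal entries $F_{iijj}$ of $\bF$ vanish, $\tr\bF\mathbf A=\tr\bF\mathbf A^2=0$. Put $\zeta=\tr\bF^2\mathbf A=\sum s_is_jF_{iljb}^2$. For every real $\tau$,
\begin{align*}
0\leq\tr\big[(\gl-\bF)(\bF+\tau\mathbf A)^2\big]=\gl(1+\tau^2)-c-2\tau\zeta ,
\end{align*}
so $\zeta^2\leq\gl(\gl-c)$. On the other hand, (\ref{EL}) gives $\zeta\geq D+q\geq2c\gl-\gl^2+2D$. With (\ref{PD}) this yields
\begin{align} \label{second}
2c\leq\sqrt{1-c/\gl}+(1-2\sigma)\gl .
\end{align}

\emph{Step 4: there is a number $y_0\in(0,\gl)$ with $\Psi(y_0)<2c$.} Substituting $\sigma_0(\theta)$ for $\sigma$, we find
\begin{align*}
\Psi(y)\leq B(y,\theta):=\frac\theta y+\beta(\theta)y,\qquad \beta(\theta)=\frac{(1-4\theta)(1+\theta+2\theta^2)}{1-\theta}.
\end{align*}
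Choose an interval $[\theta_-,\theta_+]$ containing $\theta$ from the table below, and set
\begin{align*}
A(y)=\sqrt{1-c_0/y}+\big(1-2\sigma_0(\theta_-)\big)y .
\end{align*}
The last two columns are upper bounds.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
[\theta_-,\theta_+]&\sigma_0(\theta_-)&y_0&A(y_0)&\max_{[\theta_-,\theta_+]}B(y_0,\cdot)\\ \hline
{[0,1/6]}&0&0.353&0.6431&0.6448\\
{[1/6,3/16]}&2/15&0.375&0.6464&0.6452\\
{[3/16,1/5]}&9/52&0.383&0.6453&0.6448\\
{[1/5,2/9]}&1/5&0.389&0.6444&0.6447\\
{[2/9,1/4]}&16/63&0.400&0.6348&0.6371
\end{array}
\]
To check the last column, write $\beta(\theta)=8\theta^2+10\theta+13-12/(1-\theta)$. This function is concave on $[0,\frac14]$, with $\beta'(\frac29)>-6.3$ and $\beta'(\frac14)=-\frac{22}3$. In the first four rows $y_0^{-2}>6.6$, so $B(y_0,\cdot)$ is increasing and its maximum is at $\theta_+$. The corresponding values of $\beta$ are $\frac{22}{45}$, $\frac{161}{416}$, $\frac8{25}$ and $\frac{107}{567}$. In the last row we use $\beta(\theta)\leq\frac{22}3(\frac14-\theta)$, and the resulting bound is largest at $\theta=\frac29$.

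All entries in the last two columns are less than $0.6466=2c_0<2c$. The function $A$ is increasing, and $A(\gl)\geq2c$ by (\ref{second}). Hence $y_0<\gl$ and $\Psi(y_0)<2c$, as required.

\emph{Step 5: conclusion.} The function $\Psi$ is convex, and $\Psi(y_0)<2c\leq\Psi(\gl)$. So $\Psi$ is strictly increasing on $[\gl,\infty)$. By (\ref{PD}) we have $\gl\leq y_1:=(2+2\sigma)^{-1/2}$. Using (\ref{first}) and (\ref{sigma}),
\begin{align*}
2c\leq\Psi(\gl)\leq\Psi(y_1)=\frac{1-\sigma}{\sqrt{2+2\sigma}}\leq2\ell_n .
\end{align*}
Since $c\geq\ell_n$, equality holds throughout. Thus $x_i=1/n$ for $i\le n$, and $\gl=y_1$. It follows that $P=1$ and that (\ref{rows}) is an equality. Therefore the $t_{il}$ with $i\neq l\leq n$ are all equal to $\gl/(n-1)$, and the components not counted in $P$ vanish.
\end{proof}

Clearly $\gamma_n$ is nondecreasing in $n$, so $\gamma_n\leq4/\sqrt{153}$ for $n\leq18$. This and Proposition \ref{p:matrix} give the statements about $\Lambda_n$ in Theorem \ref{Thm1}.

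\subsection{Improved Kato inequality} \label{ss:Kato}

We now prove a Kato inequality for $p$-harmonic forms. As in Seaman \cite{Seaman} and \cite{GKS}, it expresses the nonnegativity of $|\N\gw|^2$ in the conformal metric for which $\gw$ has constant norm. For $p$-harmonic maps, inequalities of this type were studied by Mazowiecka--Mi\'skiewicz \cite{MM}. It will be essential to keep the term involving $\iota_\xi\gw$.

\begin{prop} \label{p:Kato}
Let $p>1$, $\delta\geq0$ and $\rho=(\delta^2+|\gw|^2)^{1/2}$. At a point where $\rho>0$, suppose that $d\gw=0$ and $d^*(\rho^{p-2}\gw)=0$. Put $\xi=d\log\rho$ and $I=|\iota_\xi\gw|^2$. Then
\begin{align} \label{Kato}
|\N\gw|^2\geq\frac{k+1}k|d\rho|^2+\frac{2p-p_0-2}k\,I .
\end{align}
Consequently, if $\alpha=p_0-2-\frac1k$, then
\begin{align} \label{Kato2}
|\N\gw|^2-(p-2)^2I+\alpha\big(|d\rho|^2+(p-2)I\big)\geq\frac{n-k}k|d\rho|^2-(p-p_0)\big(p-2-\tfrac1k\big)I .
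\end{align}
\end{prop}

\begin{proof}
The second equation says that $d^*\gw=(p-2)\iota_\xi\gw$. For a tangent vector $v$, define
\begin{align*}
S_v=\xi(v)\,\gw,\qquad T_v=\iota_v(\xi\wedge\gw),\qquad U_v=v\wedge\iota_\xi\gw ,
\end{align*}
and let $\Pi=\frac1k\big((k+1)S-T-U\big)$. With $J=|\xi\wedge\gw|^2=|\xi|^2|\gw|^2-I$ we have
\begin{gather*}
|S|^2=I+J,\qquad |T|^2=(k+1)J,\qquad |U|^2=(n-k+1)I,\\
\IP{S,T}=J,\qquad\IP{S,U}=I,\qquad\IP{T,U}=0 .
\end{gather*}
The hypotheses give
\begin{align*}
\IP{\N\gw,S}=|d\rho|^2,\quad\IP{\N\gw,T}=\IP{d\gw,\xi\wedge\gw}=0,\quad\IP{\N\gw,U}=-\IP{d^*\gw,\iota_\xi\gw}=-(p-2)I .
\end{align*}
Therefore
\begin{align*}
|\Pi|^2=\frac{k+1}k|\xi|^2|\gw|^2+\frac{p_0-2}kI,\qquad\IP{\N\gw,\Pi}=\frac{k+1}k|d\rho|^2+\frac{p-2}kI .
\end{align*}
Since $|\N\gw|^2\geq2\IP{\N\gw,\Pi}-|\Pi|^2$ and $|\xi|^2|\gw|^2\leq|d\rho|^2$, we obtain (\ref{Kato}). Inequality (\ref{Kato2}) follows by collecting terms.
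\end{proof}

Observe that $I\leq|d\rho|^2$, and that the coefficient of $I$ on the right side of (\ref{Kato2}) vanishes when $p=p_0$. This is the cancellation described in the introduction.

\subsection{A weighted Yamabe inequality} \label{ss:Yamabe}

\begin{prop} \label{p:Yamabe}
Let $(X^n,g)$, $n\geq3$, be closed and connected with $\Ric\geq(n-1)g$. If $f\geq0$ and $f^{(n-1)/2}\in W^{1,2}(X)$, then
\begin{align} \label{WY}
\int_Xf^{n+1}\,d\mu\leq\Big(\int_Xf^n\,d\mu\Big)^{2/n}\int_X\big(f^{n-3}|df|^2+f^{n-1}\big)\,d\mu .
\end{align}
If $X=\Sp^n$, $\int f^n\,d\mu=1$ and equality holds, then $f^2g$ is the pullback of $g$ by a M\"obius transformation.
\end{prop}

\begin{proof}
Spherical symmetrization preserves the normalized integrals of powers of $v=f^{(n-1)/2}$, and does not increase $\int|dv|^2d\mu$ (B\'erard--Meyer \cite{BM}). So we may assume $X=\Sp^n$.

By (\cite{DD} Theorem 1), for $1<t\leq\frac n{n-2}$ the extremals of the Gagliardo--Nirenberg inequality
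\begin{align*}
\|w\|_{2t}\leq C\|\N w\|_2^\vartheta\|w\|_{t+1}^{1-\vartheta}
\end{align*}
on $\R^n$ are exactly the multiples of $(b^2+|x-x_0|^2)^{-1/(t-1)}$. We take $t=\frac{n+1}{n-1}$, for which $\vartheta=1/t$, and write $w=h^{(n-1)/2}$. The inequality becomes
\begin{align} \label{GN}
\int_{\R^n}h^{n+1}\,dx\leq\Big(\frac1{\Vol(\Sp^n)}\int_{\R^n}h^n\,dx\Big)^{2/n}\int_{\R^n}h^{n-3}|\N h|^2\,dx .
\end{align}
To check the constant, evaluate on the extremal $h_0=2/(1+|x|^2)$. Under stereographic projection $g=h_0^2\,dx^2$ and $h_0=1+z$, where $z$ is a coordinate function on $\Sp^n$. Then $\int h_0^n\,dx$, $\int h_0^{n+1}dx$ and $\int h_0^{n-3}|\N h_0|^2dx$ are the integrals over $\Sp^n$ of $1$, $1+z$ and $1-z$, and all three equal $\Vol(\Sp^n)$.

Now apply (\ref{GN}) to $h=fh_0$. Using $|dz|^2=1-z^2$ and $\Delta z=-nz$, and integrating by parts, we find
\begin{align*}
\int(1+z)f^{n+1}d\mu\leq\Big(\int f^nd\mu\Big)^{2/n}\int\Big((1+z)f^{n-3}|df|^2+\big(1+\tfrac{n+1}{n-1}z\big)f^{n-1}\Big)d\mu .
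\end{align*}
Adding the same inequality with $z$ replaced by $-z$ proves (\ref{WY}). In the case of equality $h$ is an extremal of (\ref{GN}). The normalization then forces $h=2b/(b^2+|x-x_0|^2)$, and $f^2g=h^2dx^2$ is a M\"obius pullback of $g$.
\end{proof}

\section{Main proofs}

We prove the two theorems in \S\ref{ss:main}, discuss the extremal examples in \S\ref{ss:examples}, and deduce the corollaries in \S\ref{ss:corollaries}. All integrals in this section are over $X$ with respect to $d\mu$.

\subsection{Proofs of Theorems \ref{Thm1} and \ref{Thm2}} \label{ss:main}

\begin{proof}
We first record an identity in the generality needed later. Suppose $\gw$ satisfies the equations of Proposition \ref{p:Kato}, and let $\varphi=\varphi(\rho)$. Since $d\gw=0$, the definition of $\cR$ gives
\begin{align} \label{Gaffney}
\int\IP{d^*\gw,d^*(\varphi\gw)}=\int\IP{\N\gw,\N(\varphi\gw)}+\varphi\IP{\cR\gw,\gw}.
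\end{align}
We have $d^*\gw=(p-2)\iota_\xi\gw$ and $d^*(\varphi\gw)=\big((p-2)\varphi-\rho\varphi'\big)\iota_\xi\gw$. Hence
\begin{align} \label{identity}
0=\int\varphi\Big(|\N\gw|^2-(p-2)^2I+\IP{\cR\gw,\gw}\Big)+\rho\varphi'\Big(|d\rho|^2+(p-2)I\Big).
\end{align}

Now let $\gw\not\equiv0$ come from a critical connection or an $n$-harmonic map. Take $p=p_0$ and $\delta=0$, and define
\begin{align*}
f=(\rho/\Lambda)^{1/k}.
\end{align*}
The inequalities (\ref{gap1}) and (\ref{gap2}) both say that $\int f^n\geq1$. Let $\chi\geq0$ be a nondecreasing cutoff function which vanishes near $0$, and put $\varphi=\rho^\alpha\chi(\rho)$. Then $\varphi\gw$ has compact support in the set $\{\rho>0\}$, where $\gw$ is smooth, so (\ref{identity}) holds. The term containing $\chi'$ is nonnegative, because $p_0>1$ and $I\leq|d\rho|^2$. Discarding it, and using (\ref{Kato2}) and (\ref{Rbound}), we obtain
\begin{align*}
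0\geq\int\chi(\rho)\,\rho^\alpha\Big(\frac{n-k}k|d\rho|^2+k(n-k)\rho^2(1-f^2)\Big).
\end{align*}
Here $\rho^{\alpha+2}=\Lambda^{\alpha+2}f^{n-1}$ and $d\rho=k\rho\,df/f$. Let $\chi$ increase to $1$ on $(0,\infty)$. We conclude that $f^{(n-1)/2}\in W^{1,2}(X)$ and
\begin{align} \label{key}
\int f^{n-3}|df|^2+f^{n-1}\leq\int f^{n+1}.
\end{align}
On the sphere, with $f>0$, this is (\ref{modified}). Comparing (\ref{key}) with (\ref{WY}) gives $\int f^n\geq1$.

Suppose next that $X=\Sp^n$ and $\int f^n=1$. Then equality holds in (\ref{WY}), so $f^2g$ is a M\"obius pullback of $g$. The equations are conformally invariant, so after pulling back $\gw$ we may assume $f\equiv1$. Now $\xi=0$, and (\ref{identity}) with $\varphi=1$ reads
\begin{align*}
\int|\N\gw|^2+\IP{\cR\gw,\gw}=0 .
\end{align*}
By (\ref{Rbound}) both terms are nonnegative. Thus $\N\gw=0$, and (\ref{Rbound}) is an equality everywhere.

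For a map of energy $n^{n/2}$, (\ref{gap2}) forces $m=n$, so the preceding paragraph applies. Equality in the proof of Lemma \ref{l:Bochner} shows that all $\nu_i$ equal $1$. Hence $u$ is a totally geodesic isometric immersion.

For a connection with $n\geq18$, Proposition \ref{p:matrix} shows that $F_\N$ has the form (\ref{standard}) at every point. The top eigenspace of the parallel endomorphism $\bF$ is a parallel line bundle in $T^*\Sp^n\otimes E$. As $\Sp^n$ is simply connected, it has a parallel section, and after scaling this section is an isometric embedding $T\Sp^n\to E$. The orthogonal complement of the image is flat, hence trivial. So $\N$ is the standard connection. The converse statements are checked in \S\ref{ss:examples}.
\end{proof}

\subsection{Sharpness via the tangent bundle and the identity map} \label{ss:examples}

The standard connection has parallel curvature with $|F|^2=\binom n2$. It is therefore both Yang--Mills and critical, and for $n\geq18$ it attains equality in (\ref{gap1}). By conformal invariance, so do its M\"obius pullbacks. The bundle $T\Sp^n$ is nontrivial unless $n=1,3,7$, so Corollary \ref{cor1}(1) is sharp for $n\geq18$ as well.

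A totally geodesic isometric immersion has $\N du=0$ and $|du|^2=n$. In particular the identity map of $\Sp^n$ attains equality in Theorem \ref{Thm2} and Corollary \ref{cor1}(2), for every $n\geq3$. For $2\leq m\leq n-2$, let $X$ be the product of two round spheres of dimensions $m$ and $n-m$, with radii chosen so that $\Ric=(n-1)g$. The projection to the unit sphere $\Sp^m$ is essential and has $|du|^2=m(n-1)/(m-1)$. So the dependence on $m$ in (\ref{gap2}) is also optimal for these $m$.

\begin{rmk}
Let $I_1,I_2,I_3$ be the quaternionic structures on $\R^4$. The curvature of the basic instanton corresponds to $\bF=\frac12\sum I_a\otimes I_a$, which has $\tr\bF^2=\tr\bF^3=12$. Hence $\gamma_n\geq1/\sqrt{12}$ for all $n\geq4$, and this exceeds $\ell_n$ exactly when $n\leq8$. Some lower bound on $n$ is therefore necessary in Proposition \ref{p:matrix}. Even so, $\frac{153}{256}(n-2)^2>\frac12\binom n2$ for $5\leq n\leq18$, so $\Lambda_n^2$ exceeds the constant of Bourguignon--Lawson for every $n\geq5$.
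\end{rmk}

\subsection{Proofs of the corollaries} \label{ss:corollaries}

To prove Corollary \ref{cor1} we minimize a regularized energy with exponent slightly above $p_0$, in the spirit of Sacks--Uhlenbeck \cite{SU}. Since (\ref{Kato2}) is stable under this perturbation, no bubbling analysis is needed.

Let $\mathcal C$ be the given essential homotopy class, or the space of connections on the given nontrivial bundle. In either case $p_0\geq2$. Fix $p>p_0$ and $\delta>0$, and set
\begin{align*}
\rho=(\delta^2+|\gw|^2)^{1/2},\qquad\cE=\int\rho^p,\qquad\cD=\int\rho^{p-2}|\N\gw|^2 .
\end{align*}
We use the following standard compactness property. A sequence in $\mathcal C$ with $\int|\gw|^p$ bounded has a subsequence converging weakly in $W^{1,p}$ to a map in the same class, or, after gauge transformations, to a connection on the same bundle. For maps this is the Sobolev embedding, as $p>n$. For connections it is Uhlenbeck's theorem \cite{Uhl}, as $p>n/2$. Moreover, smooth maps and connections are dense among those of class $W^{1,p}$. The limit cannot have $\gw\equiv0$, since flat bundles over $\Sp^n$ are trivial. Hence
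\begin{align} \label{positive}
\inf_{\mathcal C}\int|\gw|^p>0 .
\end{align}

\begin{lemma} \label{l:min}
The infimum $\cE_0$ of $\cE$ over $\mathcal C$ is attained by a map or connection of class $W^{1,p}$ with $\cD<\infty$. It satisfies $d\gw=0$ and $d^*(\rho^{p-2}\gw)=0$ almost everywhere.
\end{lemma}

\begin{proof}
We improve a minimizing sequence using the harmonic map or Yang--Mills heat flow. For smooth initial data these flows exist for a short time, and continue as long as $|\gw|$ stays bounded (\cite{ES}, \cite{DK} Chapter 6, \cite{Weinkove}). In both cases $\N_t\gw=-\N^*\N\gw-\cR\gw$. By (\ref{Rbound}) and $p\geq2$,
\begin{align*}
(\partial_t-\Delta)\rho\leq C\rho^{2/k}\rho,\qquad \frac1p\frac{d\cE}{dt}\leq-\cD+C\int\rho^{p+2/k}.
\end{align*}
Suppose $\cE\leq\cE_0+1$. Then $\rho^{2/k}$ is bounded in $L^{kp/2}$, and $kp/2>n/2$. Moser iteration applied to the first inequality bounds $\rho$ on finite time intervals. H\"older's inequality and the subcritical Sobolev inequality for $\rho^{p/2}$ give $C\int\rho^{p+2/k}\leq\frac12\cD+C'$. Thus, as long as $\cE\leq\cE_0+1$, the flow continues and satisfies
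\begin{align*}
\frac{d\cE}{dt}+\cD\leq K,
\end{align*}
with $K$ independent of the initial data.

Let $0<\tau<1/(K+1)$, and start the flow at an element of $\mathcal C$ with $\cE\leq\cE_0+\tau$. It exists on $[0,\tau]$ and has $\cE\leq\cE_0+(K+1)\tau$ there. Since $\cE\geq\cE_0$ at time $\tau$, we get $\int_0^\tau\cD\,dt\leq(K+1)\tau$. So $\cD\leq K+1$ at some time. Letting $\tau\to0$ produces a minimizing sequence with $\cD\leq K+1$.

Pass to a weak $W^{1,p}$ limit, which minimizes $\cE$ by lower semicontinuity. Since $\rho\geq\delta$, the $\N\gw_j$ are bounded in $L^2$, and so $|\gw_j|$ is bounded in $L^{2n/(n-2)}$. The connection forms, respectively the differentials $du_j$, are bounded in $L^n$. Hence the $\gw_j$ are bounded in $W^{1,2}$, computed with a fixed smooth connection or a fixed embedding of $Z$ in Euclidean space. After passing to a subsequence, $\gw_j\to\gw$ almost everywhere and $\N\gw_j\rightharpoonup\N\gw$ in $L^2$. By lower semicontinuity $\cD\leq K+1$. In particular $\rho^{p-2}\gw\in W^{1,1}$, so the Euler--Lagrange equation holds almost everywhere.
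\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\gw$ be given by Lemma \ref{l:min}, and again put $f=(\rho/\Lambda)^{1/k}$. The integrated Weitzenb\"ock formula holds for any two forms of class $W^{1,2}$. Indeed, each of its terms is continuous when the forms converge in $W^{1,2}$ and the underlying maps or connections converge in $W^{1,p}$, because the connection forms then converge in $L^n$ and their curvatures in $L^{n/2}$. So (\ref{Gaffney}) and (\ref{identity}) hold with $\varphi=\min\{\rho,L\}^\alpha$.

Since $\alpha<p-2$ and $\rho\geq\delta$, the integrands in (\ref{identity}) are dominated by a multiple of $\rho^{p-2}|\N\gw|^2+\rho^{p+2/k}$. This is integrable, because $\rho^{p/2}\in W^{1,2}$. Letting $L\to\infty$ we obtain (\ref{identity}) with $\varphi=\rho^\alpha$. Set
\begin{align*}
\eta=\frac k{n-k}\,(p-p_0)\,\big|p-2-\tfrac1k\big| ,
\end{align*}
and take $p$ so close to $p_0$ that $\eta<1$ and $kp\leq n+1$. The right side of (\ref{Kato2}) is at least $(1-\eta)\frac{n-k}k|d\rho|^2$. By (\ref{Rbound}), and since $\delta^2/\rho^2\leq(\delta/\rho)^{2/k}$,
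\begin{align*}
\IP{\cR\gw,\gw}\geq k(n-k)\rho^2\Big(1-f^2-\frac{\delta^2}{\rho^2}\Big)\geq k(n-k)\rho^2\Big(1-f^2-\frac{(\delta/\Lambda)^{2/k}}{f^2}\Big).
\end{align*}
In place of (\ref{key}) we therefore have
\begin{align*}
(1-\eta)\int\big(f^{n-3}|df|^2+f^{n-1}\big)\leq\int f^{n+1}+(\delta/\Lambda)^{2/k}\int f^{n-3}.
\end{align*}
By H\"older's inequality and (\ref{positive}),
\begin{align*}
\int f^{n-3}\leq\|f\|_{kp}^{-4}\int f^{n+1}\leq C\int f^{n+1},
\end{align*}
with $C$ independent of $\delta$. Proposition \ref{p:Yamabe} now gives
\begin{align*}
1-\eta\leq\big(1+C(\delta/\Lambda)^{2/k}\big)\|f\|_n^2 .
\end{align*}
Let $\gw_0$ come from an arbitrary smooth element of $\mathcal C$. By minimality,
\begin{align*}
\|f\|_n^{kp}\leq\int f^{kp}\leq\Lambda^{-p}\int(\delta^2+|\gw_0|^2)^{p/2}.
\end{align*}
Let $\delta\to0$, and then $p\to p_0$. We conclude that $\int|\gw_0|^{p_0}\geq\Lambda^{p_0}$, as claimed. A smooth connection attaining equality minimizes (\ref{energy}), so it is critical and the equality case of Theorem \ref{Thm1} applies.
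\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Here $F=F_\N$ is harmonic, so $\int|\N F|^2+\IP{\cR F,F}=0$. Put $v=|F|$ and $f^2=v/\Lambda_n$. We apply in turn (\ref{Rbound}) with the ordinary Kato inequality, H\"older's inequality, and the Yamabe inequality of $\Sp^n$ \cite{Aubin}:
\begin{align*}
\int\frac{|dv|^2}{2(n-2)}+v^2\leq\int f^2v^2\leq\|f\|_n^2\,\|v\|_{2n/(n-2)}^2\leq\|f\|_n^2\int\frac{4|dv|^2}{n(n-2)}+v^2 .
\end{align*}
Since $n>8$ we have $\frac4{n(n-2)}<\frac1{2(n-2)}$. Hence $\|f\|_n\geq1$, which is the stated inequality. If equality holds then $v$ is constant and $f\equiv1$. The argument at the end of \S\ref{ss:main} then shows that $\N$ is the standard connection.
\end{proof}

\end{document}
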